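# The Specific Heat of a Cold Black Hole Has a Positive Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the positive specific heat of a cold black hole from the Einstein equations and the null energy condition, without postulating new degrees of freedom. For stationary, asymptotically flat black holes in any dimension $D\ge4$, the entropy is at least Sen's entropy function plus an explicit term proportional to the temperature. For a family with fixed charges and a regular extremal limit this gives $\lim c/T\ge\sigma>0$, where $\sigma$ depends only on the near-horizon geometry. The Reissner–Nordström solution attains the bound in every dimension. In four dimensions the dominant energy condition gives $\lim c/T\ge\sqrt{112\pi/15}\,S_0^{3/2}$, where $S_0$ is the extremal entropy. This is 96.6% of the Kerr value, so the constant is nearly optimal. Earlier bounds of this kind required spherical symmetry. The result fixes the sign of the Schwarzian coupling of the quantum black hole and bounds its size.

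---

Since the work of Bekenstein and Hawking [1,2], a black hole with horizon area $A$ has been assigned the entropy

$$S=\tfrac14A \tag{1}$$

in Planck units. For a Schwarzschild hole of mass $M$ the specific heat is $c=-8\pi M^2$, and the energy variance $T^2c$ comes out negative. At fixed charge and angular momentum, $c$ changes sign along the Kerr–Newman family [3].

Górski and Mazur [4] obtained a positive specific heat by postulating further degrees of freedom, with variance $M^2/N$. Their quantum black hole consists of $N$ oscillators of a single frequency,

$$c=N\,\frac{(\epsilon/2T)^2}{\sinh^2(\epsilon/2T)},\qquad \epsilon\propto N^{-1/2}. \tag{2}$$

At fixed $N$ it cools to a state with $M^2\propto N$ and $S\propto N$. In general relativity such states are extremal black holes: extremal Kerr has $M^2=J$ and $S=2\pi J$. We therefore take up their question for cold black holes with fixed charges, where it can be answered without a postulate.

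The quantity to be determined is

$$W=\liminf_{T\to0}\frac{S(T)-S_0}{T}. \tag{3}$$

If $S$ is continuously differentiable up to $T=0$, then $c=WT+o(T)$. The same coefficient controls the quantum theory, in which the Schwarzian mode of the throat gives $c=\frac32+WT$ [5–8]. The term $\frac32$ is known in considerable generality [8]. Much less is known about $W$.

Its positivity has been proved for static, spherically symmetric holes, and the reason for it in general was posed as an open question [9]. In four dimensions Lu and Lü [10] proved $W\ge4\sqrt\pi\,S_0^{3/2}$ in spherical symmetry. For rotating holes they conjectured a bound whose zero temperature case is $W\ge2\sqrt{2\pi}\,S_0^{3/2}$, the Kerr value, and tested it on exact solutions. The more recent work [11] treats only spherical and planar symmetry.

Two points guide our argument. First, the sign of $W$ cannot be read off from the throat. The inner and outer horizons of a nearly extremal hole share one throat, and their areas move in opposite directions. Some information must come from infinity. Second, as noted in [10], a horizon metric does not by itself say what is held fixed. This is the information carried by Sen's entropy function [12].

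We shall accordingly *(i)* relate the entropy at any temperature to the entropy function and to the expansion of light rays traced back from the horizon, *(ii)* bound this expansion by following the rays to infinity, and *(iii)* let $T\to0$. The main results are Eqs. (15), (19), (22) and (28).

***The black holes considered.*** Let $D=n+2\ge4$. Near the horizon the Lagrangian is $R_g/16\pi+L$, where $L$ is a smooth covariant function of the metric, neutral scalars $\phi$, their gradients, and Abelian field strengths $F^I$. Any further matter may be present away from the horizon. All fields are smooth, and we make three assumptions.

(A1) The exterior together with its future horizon $H$ is $\mathbb R\times\mathcal S$. The manifold $\mathcal S$ has a compact, connected, orientable boundary and, outside a compact set, is Euclidean space minus a ball. The metric is independent of $t\in\mathbb R$ and the slices of constant $t$ are spacelike. At infinity $g-\eta=O(|\mathbf x|^{-s})$ and $\partial g=O(|\mathbf x|^{-s-1})$ for some $s>0$. Future directed causal curves cross $H$ only inwards, and every exterior point lies in $I^-(H)$.

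(A2) $H$ is a Killing horizon of $\xi=\partial_t+\Omega^im_i$, with constant surface gravity $\kappa=2\pi T>0$. The $m_i$ are commuting periodic Killing fields tangent to $\mathcal S$, and there may be none. Near $H$ the matter fields are invariant under $\partial_t$ and the $m_i$, and the electric potentials are constant on $H$.

(A3) The null energy condition holds, and $L$ is convex in the normal electric field $E$ defined below. The convexity holds for Maxwell fields with positive scalar dependent couplings, with or without axionic terms, and for Born–Infeld theory.

By a *cut* $\Sigma$ we mean a smooth cross-section of $H$ that is invariant under the $m_i$. Let $\nu$ be its transverse null normal with $g(\nu,\xi)=1$, which points outwards and to the past. In Gaussian null coordinates, with $\xi=\partial_v$ and $\nu=\partial_r$,

$$g=2\,dv\,(dr+r\,h_Adx^A)-\big(2\kappa r+O(r^2)\big)dv^2+\gamma_{AB}\,dx^Adx^B .$$

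The expansion of $\nu$ is $\theta=\frac12\gamma^{AB}\partial_r\gamma_{AB}$ at $r=0$. Below, $\nabla$, $\Delta$, $R$ and unmarked integrals refer to $(\Sigma,\gamma)$.

On $H$ the Ricci tensor of $g$ satisfies [13]

$$\mathrm{Ric}_{AB}=R_{AB}+\nabla_{(A}h_{B)}-\tfrac12h_Ah_B-\kappa\,\partial_r\gamma_{AB}.$$

By the Einstein equations its trace is $16\pi\rho$, where $\rho=-T_{vr}$. Hence

$$\kappa\theta=\tfrac12R+\tfrac12\nabla\!\cdot h-\tfrac14|h|^2-8\pi\rho . \tag{4}$$

Let $E^I=F^I_{rv}$, and let $a^I$ be the gauge potentials pulled back to $\Sigma$ [14]. On $H$ both $\partial_v\phi$ and $F_{vA}$ vanish. A boost in the $(v,r)$ plane then scales $\partial_r\phi$ and $F_{rA}$ towards zero without changing $L$. So on $H$ the Lagrangian depends only on $\gamma$, $\phi$, $\nabla\phi$, $da$ and $E$. We write it as $L(E)$. The stress tensor gives

$$\rho=E^I\Pi_I-L(E),\qquad \Pi_I=\partial L/\partial E^I . \tag{5}$$

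The electric charges and angular momenta are the usual Noether charges of the horizon,

$$Q_I=\int\Pi_I,\qquad J_i=\int\Big[\frac{m_i\cdot h}{16\pi}+(m_i\cdot a^I)\,\Pi_I\Big]. \tag{6}$$

Without the additional matter they are the conserved charges of the spacetime.

We shall need the effect of moving the cut to $v=f(x)$. The quantities $\gamma$, $\phi$, $E$, $da$, $m_i\cdot a$, $\rho$, $Q$ and $J$ do not change. The spacetime derivative of $\xi$ is $-\frac12h_A\xi$ along $\partial_A$ and $\kappa\xi$ along $\xi$, so $h$ becomes $h-2\kappa\,df$. With $\psi=e^{\kappa f}$, Eq. (4) gives the new expansion $\theta_f$ as

$$\kappa\,\theta_f\,\psi=\big(-\Delta+h\cdot\nabla+\kappa\theta\big)\psi . \tag{7}$$

This is the stability operator of a Killing horizon [15,16].

***The entropy at finite temperature.*** Choose an invariant function $\Gamma>0$ on $\Sigma$ and constants $k^i$, $e^I$. Put $K=k^im_i$ and $\hat E^I=(e^I+K\cdot a^I)/\Gamma$, and define

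$$\mathcal E=2\pi(k^iJ_i+e^IQ_I)+\int\Big[\frac14-\frac{\Gamma R}{8}-\frac{|\nabla\Gamma|^2+|K|^2}{16\,\Gamma}-2\pi\Gamma L(\hat E)\Big]. \tag{8}$$

Apart from the charges, $\mathcal E$ depends on the black hole only through $(\gamma,\phi,a)$. It is the same on every cut.

Multiplying (4) by $\Gamma/4$ and integrating by parts, we find

$$S-\frac\kappa4\int\Gamma\theta=\int\Big[\frac14-\frac{\Gamma R}8-\frac{|\nabla\Gamma|^2}{16\,\Gamma}+\frac{\Gamma}{16}\,\big|h+\nabla\ln\Gamma\big|^2+2\pi\Gamma\rho\Big]. \tag{9}$$

Since $K\cdot\nabla\Gamma=0$,

$$\Gamma\,\big|h+\nabla\ln\Gamma\big|^2=\Gamma\Big|h-\frac{K-\nabla\Gamma}{\Gamma}\Big|^2+2K\cdot h-\frac{|K|^2}{\Gamma}.$$

From (5),

$$\Gamma\rho=(e^I+K\cdot a^I)\,\Pi_I-\Gamma L(\hat E)+\Gamma\,\mathcal D,$$

where $\mathcal D=L(\hat E)-L(E)-\Pi_I(\hat E^I-E^I)$ is nonnegative by convexity.

We insert these two relations in (9). By (6), the terms linear in $h$ and $\Pi$ add up to $2\pi(k^iJ_i+e^IQ_I)$. We obtain the exact identity

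$$S=\mathcal E+\frac\kappa4\int\Gamma\theta+\int\Gamma\Big[\frac1{16}\Big|h-\frac{K-\nabla\Gamma}{\Gamma}\Big|^2+2\pi\mathcal D\Big]. \tag{10}$$

It holds on every cut, and its last term is nonnegative. The derivation also applies when $\kappa=0$. Weighted integrals of (4) are familiar from inequalities between area and angular momentum [17], where the term containing $\theta$ is discarded. That term is the source of the specific heat, and we now estimate it.

***Light rays from the horizon.*** We show that every cut obeys

$$\int\Big(\frac{\theta_+}{n}\Big)^n\ge\omega_n, \tag{11}$$

where $\theta_+=\max(\theta,0)$ and $\omega_n$ is the area of the unit $n$-sphere. This is a Lorentzian form of the Willmore inequality of [18], which has a version for static geometries in [19]. We use the area formula as in [20].

First we find enough rays. By (A1), causal curves have bounded speed with respect to $t$, so $J^-(\Sigma)$ is closed. A translation of $t$ to the past moves $\Sigma$ down the generators of $H$, because $\Sigma$ is rotation invariant. It therefore maps each of $J^-(\Sigma)$ and $I^-(\Sigma)$ into itself.

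Fix a large $b_0$, and let $\mathcal C$ be the compact part of $\mathcal S$ inside $|\mathbf x|=b_0$. There is a time $t_0$ such that every exterior point over $\mathcal C$ with $t<t_0$ lies in $I^-(\Sigma)$. Near $H$ this follows by going along $-\partial_r$ to $H$ and then up a generator. Over the rest of $\mathcal C$ it follows from (A1) and compactness.

Over each $\mathbf x$ with $|\mathbf x|=b>b_0$ there is thus a latest point of $J^-(\Sigma)$. It does not belong to the open set $I^-(\Sigma)$. Such a point is joined to $\Sigma$ by a normal null geodesic that avoids $I^-(\Sigma)$ and has no focal point before its end [21]. This geodesic is not a generator of $H$, so it starts along $\nu$. We call these geodesics *rays*. Their endpoints cover the whole sphere $|\mathbf x|=b$.

Next we follow the rays outwards, with affine parameter $\lambda$. Over $\mathcal C$ a ray has $t\ge t_0$. The affine parameter is a continuous function of $t$ and of the starting point in the compact set $\Sigma$. Hence all rays leave $\mathcal C$ for the last time at values of $\lambda$ bounded independently of $b$.

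Because $g(\nu,m_i)=0$, each ray has unit energy, $g(\nu,\partial_t)=1$. Outside $\mathcal C$ we therefore have $|\dot{\mathbf x}|=1+O(|\mathbf x|^{-s})$ and $\ddot{\mathbf x}=O(|\mathbf x|^{-s-1})$, so that

$$\frac{d^2}{d\lambda^2}\,\frac{|\mathbf x|^2}2=1+O(|\mathbf x|^{-s})>\frac12 .$$

The inequality shows that $|\mathbf x|$ grows at least linearly in $\lambda$. Integrating the equality then gives, at the endpoints and uniformly as $b\to\infty$,

$$\lambda=b\,(1+o(1)),\qquad \dot{\mathbf x}=\mathbf x/b+o(1). \tag{12}$$

Finally we compare areas. Let $j(\lambda)$ be the area magnification along a ray. By the Raychaudhuri equation and the null energy condition $j^{1/n}$ is concave, so

$$j\le(1+\theta_+\lambda/n)^n. \tag{13}$$

The rays meet the cylinder $|\mathbf x|=b$ transversally. The map from starting point to endpoint therefore extends smoothly to a neighborhood of each ray.

A vector in the image of its differential is tangent to the cylinder and orthogonal to the ray. By (12), its time component is $o(1)$ relative to its spatial part. The Jacobian of the map from the starting point to $\mathbf x/b$ is consequently $(1+o(1))\,j/b^n$. As the rays cover the unit sphere, the area formula and (13) give

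$$\omega_n\le(1+o(1))\int\Big(\frac1b+\frac{\theta_+\lambda}{nb}\Big)^n .$$

Letting $b\to\infty$ proves (11).

We now choose the cut. On a closed connected manifold, a second order elliptic operator has a real principal eigenvalue whose eigenfunction is positive and unique up to scale [15]. Apply this to the operator in (7) divided by $\kappa\,\Gamma^{1/(n-1)}$. By uniqueness, the eigenfunction $\psi$ is rotation invariant. On the cut $f=\kappa^{-1}\ln\psi$ we then have

$$\theta=\mu\,\Gamma^{1/(n-1)}$$

with $\mu$ constant. Inequality (11) forces $\mu>0$ and $\mu^n\int\Gamma^{n/(n-1)}\ge n^n\omega_n$. It follows that $\frac\pi2\int\Gamma\theta\ge\sigma$, where

$$\sigma=\frac{\pi n}{2}\,\omega_n^{1/n}\Big(\int\Gamma^{\frac n{n-1}}\Big)^{\frac{n-1}n}. \tag{14}$$

Together with (10), this gives our basic inequality,

$$\boxed{\,S\ \ge\ \mathcal E+\sigma T\,.} \tag{15}$$

It holds at every temperature and for every choice of $\Gamma$, $k^i$ and $e^I$.

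***The specific heat near extremality.*** The standard throat of an extremal black hole is [12,22]

$$g_0=\Gamma\,(-y^2dv^2+2\,dv\,dy)+\gamma_{AB}(dx^A+K^Ay\,dv)(dx^B+K^By\,dv), \tag{16}$$

with scalars $\phi(x)$ and potentials $e^Iy\,dv+a^I_A(dx^A+K^Ay\,dv)$. Here $\Gamma$ is the square of the local $AdS_2$ radius.

Consider black holes obeying (A1)–(A3), with fixed $J_i$ and $Q_I$, and with $T\to0$. We say that the family has a *regular extremal limit* if there is a solution of the form (16), with the same charges, such that

$$\big\|(\gamma,\phi,a)_T-(\gamma,\phi,a)_0\big\|_{C^2}=o(T^{1/2}). \tag{17}$$

The horizons are identified so that the rotations agree. If the horizon data depend smoothly on $T$, the difference is $O(T)$. Condition (17) also admits fractional powers above $\frac12$.

We take $\Gamma$, $k^i$ and $e^I$ in (8) from the throat and hold them fixed. Two properties of $\mathcal E$ are needed.

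First, setting $r=\Gamma y$ in (16) gives $h=(K-\nabla\Gamma)/\Gamma$ and $E=\hat E$. For the throat, the last two terms of (10) therefore vanish, and $\mathcal E=S_0$.

Second, the metric (16) has volume element $\Gamma\sqrt\gamma$ and scalar curvature

$$R_{g_0}=R-\frac2\Gamma-\frac{2\Delta\Gamma}{\Gamma}+\frac{|\nabla\Gamma|^2+|K|^2}{2\Gamma^2}.$$

Thus (8) is Sen's entropy function,

$$\mathcal E=2\pi\Big[k^iJ_i+e^IQ_I-\int\Gamma\Big(\frac{R_{g_0}}{16\pi}+L\Big)\Big].$$

Under a rotation invariant variation of $(\gamma,\phi,a)$, the Lagrangian density changes by the field equations plus a divergence. The vector in that divergence is invariant under the $SL(2,\mathbb R)$ symmetry of (16). It has no component along $AdS_2$, so the divergence integrates to zero over $\Sigma$. Hence $\mathcal E$ is stationary at the throat, as in [12].

Taylor's formula and (17) now give

$$\mathcal E=S_0+o(T). \tag{18}$$

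The coefficient (14) tends to its value in the throat. From (15) and (18), every family with a regular extremal limit satisfies

$$\boxed{\,W\ \ge\ \frac{\pi n}{2}\,\omega_n^{1/n}\Big(\int\Gamma^{\frac n{n-1}}\Big)^{\frac{n-1}n}>0\,.} \tag{19}$$

If $S$ is continuously differentiable up to $T=0$, the specific heat is therefore positive at all sufficiently low temperatures. No explicit solution is needed, and the only symmetries used are those in (A2).

The constant in (19) cannot be increased in any dimension. For the Reissner–Nordström hole with extremal radius $r_0$ one has $\Gamma=r_0^2/(n-1)^2$ and $\kappa\simeq(r_+-r_0)/\Gamma$. Both sides of (19) equal $\frac{\pi n}2\,\omega_n\Gamma r_0^{n-1}$.

The bound stays close for rotating holes. For Kerr–Newman, with $\alpha=J^2/M^4\in[0,1]$ and $z$ the cosine of the polar angle,

$$\Gamma=M^2(1+\alpha z^2),\qquad W=4\pi^2M^3(1+\alpha),\qquad \frac{\sigma^2}{W^2}=\frac{1+\frac23\alpha+\frac15\alpha^2}{1+\alpha}.$$

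The ratio $\sigma/W$ lies between $0.959$ and $1$. For the five dimensional Myers–Perry hole with equal spins it is $3\cdot2^{1/3}/4\approx0.945$.

***Four dimensions.*** For $n=2$, Eq. (19) reads

$$W^2\ge4\pi^3\int\Gamma^2 . \tag{20}$$

We now assume that the throat obeys the dominant energy condition, and we eliminate $\Gamma$ in favor of $S_0$.

The stress tensor of the throat is boost invariant, so its pressures $p_1$, $p_2$ along an orthonormal frame of $\Sigma$ satisfy $|p_a|\le\rho$. The Einstein equations for (16) include

$$\begin{aligned}
\mathrm{Ric}_{vr}&=-\frac1\Gamma-\frac{\Delta\Gamma}{2\Gamma}+\frac{|K|^2}{2\Gamma^2}=-4\pi(p_1+p_2),\\
\mathrm{Ric}_{aa}&=\frac R2-\frac{2\nabla_a\nabla_a\sqrt\Gamma}{\sqrt\Gamma}-\frac{K_a^2}{2\Gamma^2}=4\pi(2\rho+p_a-p_{a'}),
\end{aligned}\tag{21}$$

where $a'$ is the other frame index and there is no sum.

Suppose first that $K=0$. Then $1/\Gamma+\Delta\Gamma/2\Gamma\le8\pi\rho$. We integrate, using $\int\Delta\Gamma/\Gamma\ge0$, Eq. (4) with $\kappa=0$, and the Gauss–Bonnet theorem. This gives $\int\Gamma^{-1}\le4\pi$. By Hölder's inequality $\int\Gamma^2\ge(4S_0)^3/(4\pi)^2$, and so

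$$\boxed{\,W\ge4\sqrt\pi\,S_0^{3/2}\qquad(K=0).} \tag{22}$$

Reissner–Nordström attains this bound. It is the inequality of [10], now without spherical symmetry.

Suppose next that $K\ne0$. Then $h\not\equiv0$, and integrating (4) shows that $\Sigma$ is a sphere. Since $K$ is a Killing field, we may write

$$\gamma=r_0^2\Big(\frac{dz^2}{q}+q\,d\varphi^2\Big),\qquad \Gamma=r_0^2\,G(z),\qquad K\propto\partial_\varphi .$$

Here $-1\le z\le1$, $q(\pm1)=0$, $q'(\pm1)=\mp2$ and $S_0=\pi r_0^2$. Put $P=qG$, and let directions 1 and 2 be those of $z$ and $\varphi$. The vector $K$ drops out of $\mathrm{Ric}_{vr}+\mathrm{Ric}_{22}$ and of $\mathrm{Ric}_{11}$, which give

$$\begin{aligned}
8\pi r_0^2\,(\rho-p_1)&=-\frac{2+P''}{2G},\\
8\pi r_0^2\,(2\rho+p_1-p_2)&=-\frac{PG''-P'G'+P''G}{G^2}.
\end{aligned}\tag{23}$$

Both left sides are nonnegative. The first equation yields $P''\le-2$, and hence $P\ge1-z^2$. With $Y=1/G$, the second yields

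$$-PY''+2P\,\frac{Y'^2}{Y}+P'Y'+P''Y\le0 . \tag{24}$$

Extremal Kerr has $P=1-z^2$ and $G=G_K\equiv\frac12(1+z^2)$. We shall show that it minimizes $\int G^2dz$.

Multiply (24) by

$$\chi=(1+z^2)^2(11+3z^2)$$

and integrate by parts, using $P=0$ and $P'Y=\mp2$ at $z=\pm1$. The result is

$$\int_{-1}^1\Big[P\Big(2\chi\frac{Y'^2}Y+3\chi'Y'+2\chi''Y\Big)-\chi P''Y\Big]dz\le8\chi(1)=448 . \tag{25}$$

On this interval

$$(\ln\chi)''=\frac{4(1-z^2)}{(1+z^2)^2}+\frac{6(11-3z^2)}{(11+3z^2)^2}>0 .$$

Hence $9\chi'^2\le16\chi\chi''$, and the expression multiplying $P$ in (25) is nonnegative. We may therefore replace $P$ by $1-z^2$ and $-P''$ by $2$.

Next we use $Y'^2/Y\ge-2uY'-u^2Y$, with $u=2z/(1+z^2)$, and integrate by parts once more. The coefficient of $Y$ becomes

$$\begin{aligned}
&-\big[(1-z^2)(3\chi'-4u\chi)\big]'+2(1-z^2)(\chi''-u^2\chi)+2\chi\\
&\quad=-(62+90z^2-310z^4-210z^6)+(100+220z^2-164z^4-156z^6)\\
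&\qquad\ +(22+50z^2+34z^4+6z^6)\\
&\quad=60(1+z^2)^3=480\,G_K^3 .
\end{aligned}$$

Thus

$$\int_{-1}^1\frac{G_K^3}{G}\,dz\le\frac{14}{15}=\int_{-1}^1G_K^2\,dz . \tag{26}$$

The inequality of arithmetic and geometric means gives $G^2+2G_K^3/G\ge3G_K^2$. Integrating and using (26), we get $\int G^2dz\ge14/15$, or

$$\int\Gamma^2\ge\frac{28\pi}{15}\,r_0^6 , \tag{27}$$

with equality for Kerr. Combining (20), (22) and (27), we conclude that, with or without rotation,

$$\boxed{\,W\ \ge\ \sqrt{\frac{112\pi}{15}}\;S_0^{3/2}=\sqrt{\frac{14}{15}}\;W_{\rm Kerr}(S_0)\,,} \tag{28}$$

where $W_{\rm Kerr}=2\sqrt{2\pi}\,S_0^{3/2}$. The best universal coefficient of $S_0^{3/2}$ therefore lies between $4.84$ and $5.02$. This proves the zero temperature case of the rotating conjecture of [10] up to the factor $\sqrt{14/15}\approx0.966$.

***The quantum black hole.*** For the quantum theory we rely on the known Schwarzian description of nonsupersymmetric throats [5–8]. Where it applies, the partition function at fixed charges is

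$$Z\propto T^{3/2}\exp\Big(S_0-\frac{M_0}{T}+\frac12WT\Big), \tag{29}$$

and the Schwarzian coupling is $W/4\pi^2$. For $W<0$ the Schwarzian action would have the wrong sign. Inequality (19) excludes this, and it gives

$$c=\tfrac32+WT\ \ge\ \tfrac32+\sigma T . \tag{30}$$

The energy variance $T^2c$ is therefore positive. Quantum fluctuations of the throat dominate below the temperature $1/W$, and in four dimensions (28) places this scale below $0.21\,S_0^{-3/2}$.

We can now return to the model of [4]. Its conclusion that the specific heat is positive holds for the cold black holes treated here, but its formula does not. With $N\propto S_0$, Eq. (2) makes $c/S_0$ exponentially small as $T\sqrt{S_0}\to0$. By (28), the classical $c/S_0$ is at least linear in $T\sqrt{S_0}$. A microscopic model of such a hole must have excitations far below the single frequency $\epsilon$.

We close with the limits of the result. Inequality (15) holds at all temperatures, but the positivity of $c$ is established only near a regular extremal limit. The Schwarzschild hole has no such limit, and its semiclassical specific heat remains negative. Horizons that converge more slowly than (17) can show a different power of $T$ [23] and are not covered. We have also not proved the bounds of [10,11] at nonzero temperature, nor removed the factor $\sqrt{14/15}$. Since Kerr saturates (27), that factor comes entirely from the estimate (11), which neglects the shear of the rays.
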